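# A short proof that a compiler preserves concurrent value-dependent information-flow security

Claude

*Autonomous unpublished manuscript*

**Abstract.** A security proof about source code applies to the code that runs only if the compiler preserves it. Sison and Murray proved that their While-to-RISC compiler preserves concurrent, value-dependent noninterference for programs that do not branch on secrets. Their proof uses a refinement relation defined inductively by fifteen rules, and a decomposition principle for a two-run refinement condition.

We give a shorter proof of the same theorem. Each instruction is marked with the source command that remains to be executed there, so that a target configuration names its own source configuration. Refinement is then checked one instruction at a time, with no induction over a relation. Security follows because the next target address depends only on the control flow of the source.

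## 1 Introduction

A compiler can preserve what a program computes and still change what it reveals. With shared-memory concurrency, a difference in timing can become a difference in memory contents. With *value-dependent* policies, memory contents in turn decide which locations are secret.

Murray et al. [2] defined a security property for this setting, *concurrent value-dependent noninterference* (CVDNI), and a notion of refinement that preserves it. Sison and Murray [1, 3] proved that their *wr-compiler* meets this notion. Most of their argument concerns a relation between source commands and code fragments. Every step of execution has to be carried through the rules of that relation for the enclosing sequences, branches and loops.

That work can be avoided. The enclosing constructs of an instruction are known at compile time, so we record them once, in a source command attached to its address. The refinement relation then reduces to looking up that command and checking the compiler's own register record.

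In Section 3 we give a condition on single runs that implies secure refinement. In Section 4 we verify it for the wr-compiler and obtain the main theorem (Theorem 10). Section 5 compares the two proofs. The complete proofs are in Appendices A and B, and they use no result of [1, 2, 3]. Unlike those works, ours is not mechanised.

## 2 Background and example

Let lock k give exclusive write access to x. Write W for `while x do x := x − 1 od` and U for `unlock(k)`. The program lock(k); (W; U) compiles as follows.

| Address | Instruction | Known register contents | Remaining command |
|---|---|---|---|
| 0 | LockAcq k | none | lock(k); (W; U) |
| 1 | Load r₀ x | none | W; U |
| 2 | Jz 7 r₀ | r₀ ↦ x | W; U |
| 3 | MoveK r₁ 1 | r₀ ↦ x | (x := x − 1; W); U |
| 4 | Op − r₀ r₁ | r₀ ↦ x, r₁ ↦ 1 | (x := x − 1; W); U |
| 5 | Store x r₀ | r₀ ↦ x − 1, r₁ ↦ 1 | (x := x − 1; W); U |
| 6 | Jmp 1 | r₀ ↦ x, r₁ ↦ 1 | W; U |
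| 7 | LockRel k | r₀ ↦ x | U |
| 8 | (end) | none | stop |

The compiler already produces the third column. It uses that column to avoid reloading x at address 3, which is safe because the lock is held. We add the fourth column. Each instruction either leaves the remaining command and shared memory alone, or performs source steps that lead to the command in the row it reaches.

### 2.1 Concurrent value-dependent noninterference

We recall the definitions from [1, 2]. A thread *configuration* ⟨a, mds, m⟩ consists of a private state a, a mode state mds and a shared memory m. The step relation ⇝ is deterministic.

The mode state includes two sets of variables. Other threads are assumed not to write those in mds(AsmNoW), and neither to read nor write those in mds(AsmNoRW). A variable is *writable* if it is in neither set. Two configurations are *modes-equal* if they have the same mode state.

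The classification L m x ∈ {Low, High} of a variable x may depend on the values in m of its *control variables*. Memories m₁ and m₂ are *low-equivalent* under mds if they agree on all control variables, and on every x ∉ mds(AsmNoRW) with L m₁ x = Low.

**Definition 1 (Strong low-bisimulation modulo modes).** A relation B on configurations is *cg-consistent* if a modes-equal pair in B, with memories m₁ and m₂, stays in B when these are replaced by any low-equivalent m₁′ and m₂′ that meet the following condition. Every x with m₁x ≠ m₁′x, m₂x ≠ m₂′x or L m₁ x ≠ L m₁′ x is writable.

B is a *strong low-bisimulation* if it is symmetric and cg-consistent, and for all modes-equal (s₁, s₂) ∈ B:

- their memories are low-equivalent;
- if s₁ ⇝ s₁′, then s₂ ⇝ s₂′ for some s₂′ modes-equal to s₁′ with (s₁′, s₂′) ∈ B.

A thread (a, mds) is *com-secure* if, for all low-equivalent m₁ and m₂, some strong low-bisimulation relates ⟨a, mds, m₁⟩ to ⟨a, mds, m₂⟩.

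The private state of a source configuration is a command. The *head* of c₁; c₂ is the head of c₁, and any other command is its own head.

**Definition 2 (No High branching).** A relation B on source configurations is *non-High-branching* if every modes-equal pair in B has a common command and, when its head is a conditional, a common value of the guard.

### 2.2 CVDNI-preserving refinement

We use s for source and t for target configurations. The private state of t is ((p, P), regs), where P is the program text, p the current address and regs the register bank. We call (p, P) the *location* of t. As in [1], the coupling invariant I relates target configurations that have the same location.

**Definition 3 (Secure refinement).** For a relation R between source and target configurations, *secure-refinement B R I* means the following.

1. R-related configurations have the same mode state and memory.
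2. A pair stays in R when its common memory is changed, provided every variable whose value or classification changes is writable.
3. I is symmetric and cg-consistent.
4. (*The cube.*) If (s₁, t₁) ∈ R and t₁ ⇝ t₁′, then there are n and s₁′ with s₁ ⇝ⁿ s₁′, (s₁′, t₁′) ∈ R, and the following property. Suppose that (s₂, t₂) ∈ R, that (s₁, s₂) ∈ B and (t₁, t₂) ∈ I are modes-equal pairs, and that s₂ ⇝ⁿ s₂′ with s₂′ modes-equal to s₁′. Then t₂ ⇝ t₂′ for some t₂′ modes-equal to t₁′, with (s₂′, t₂′) ∈ R and (t₁′, t₂′) ∈ I.

## 3 A single-run principle for CVDNI-preserving refinement

The *control trace* ctl(s) lists the commands along the maximal run from s, with no interference from other threads. With each command whose head is a conditional, it also lists the truth value of the guard.

**Definition 4 (Control-determined refinement).** R is *control-determined* if there is a partial function *next* of a location and a control trace such that, for all (s, t) ∈ R:

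- **(R1)** s and t have the same mode state and memory.
- **(R2)** The pair stays in R when that memory is changed on writable variables only.
- **(R3)** Let ℓ be the location of t. If next(ℓ, ctl(s)) is undefined, then t has no step. If it equals (n, ℓ′), then t ⇝ t′ and s ⇝ⁿ s′, where t′ has location ℓ′ and (s′, t′) ∈ R.

These conditions mention neither a second run nor the security policy. Call (s₁, s₂, t₁, t₂) a *square* if (s₁, s₂) ∈ B is modes-equal, both pairs (sᵢ, tᵢ) are in R, and (t₁, t₂) ∈ I. Let B̂ be the set of pairs (t₁, t₂) that occur in squares.

**Theorem 5 (Soundness of the principle).** *Let R be control-determined and let B be a non-High-branching strong low-bisimulation. Then secure-refinement B R I holds, and B̂ is a strong low-bisimulation.*

The reason is that the two sides of a square supply the same arguments to *next*, so a square steps to a square. Appendix A gives the proof.

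## 4 The wr-compiler

The source paper [1] prints the compiler's clause for conditionals. It describes the other clauses and the semantics in prose. We spell that description out below, but have not compared our transcription with the Isabelle sources. We allow every register allocator that respects reserved registers and every policy for discarding cached values. Appendix B.3 covers two alternative semantic conventions.

### 4.1 Source language

Expressions and commands are

> e ::= n | v | e ⊕ e
>
> c ::= skip | v := e | lock(k) | unlock(k) | c; c | if e then c else c fi | while e do c od.

Execution also uses the terminated command stop, and we read stop; c as c. A *context* is K ::= [ ] | K; c, and K[c] fills its hole with c. The steps are these:

- K[skip] steps to K[stop].
- K[v := e] steps to K[stop], writing the value of e to v.
- K[if e then c₁ else c₂ fi] steps to K[c₂] if e is false (zero), and to K[c₁] otherwise.
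- For c = while e do c₁ od, the command K[c] steps to K[if e then (c₁; c) else stop fi].
- Lock operations step as in Section 4.3.

### 4.2 Target language

The instructions MoveK r n, Load r v and Op ⊕ r r′ set register r to n, to the value of v, and to r ⊕ r′, respectively. Store v r writes r to v, and Nop does nothing. Each of these advances to the next address.

Jmp l jumps to l. Jz l r jumps to l if r is zero and advances otherwise. LockAcq k and LockRel k are the lock operations. There is no step from the end address |P|.

### 4.3 Locking discipline

Each lock k governs a pair of variable sets, lock-interp(k). A lock operation acts on the mode state and memory in the same way in both languages. It either *spins*, taking a step that changes nothing, or *succeeds*.

On success the source moves to K[stop] and the target advances. The only memory location changed is the lock variable, which occurs in no expression. Acquiring adds lock-interp(k) componentwise to (mds(AsmNoW), mds(AsmNoRW)), and releasing removes it. The other components of the mode state play no part below.

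### 4.4 Compiler implementation

The compiler maintains a *record* C = (Φ, S). Here Φ is a partial map from registers to expressions, and S is a pair of variable sets. A variable is *stable* if it and all its control variables lie in the union of these two sets.

A state (regs, mds, m) *satisfies* C if:

- S = (mds(AsmNoW), mds(AsmNoRW)); and
- for each entry r ↦ e of Φ, the variables of e are stable and regs(r) is the value of e in m.

This combines the predicates *compiled-cmd-config-consistent* and *regrec-stable* of [1]. Write (Φ, S) ⊑ (Φ′, S′) if Φ ⊆ Φ′ and S = S′. A state that satisfies a record satisfies every smaller one.

**Expressions.** An expression is compiled relative to a set A of reserved registers. This yields code, a result register r and an updated record.

- For n, choose r ∉ A, emit MoveK r n, and set Φ(r) := n.
- For v, choose r ∉ A. If Φ(r) = v, the compiler may emit nothing. Otherwise it emits Load r v and sets Φ(r) := v.
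- For e₁ ⊕ e₂, compile e₁ relative to A, with result r. Then compile e₂ relative to A ∪ {r}, with result r′. Emit Op ⊕ r r′ and set Φ(r) := e₁ ⊕ e₂.

**Commands.** A *call* compiles a command c from an input record C = (Φ, S) to a nonempty block ⟦c⟧ and an output record C′. In Table 1, ⟦e⟧ is compiled from C with A = ∅, and has result register r and output record C₁.

*Table 1. Compilation of commands.*

| c | ⟦c⟧ | Records |
|---|---|---|
| skip | Nop | C′ = C |
| v := e | ⟦e⟧; Store v r | C′ is C₁ less the entries mentioning v, with r ↦ v then set if v is stable |
| lock(k) | LockAcq k | C′ = (Φ, S ∪ lock-interp(k)) |
| unlock(k) | LockRel k | C′ has S ∖ lock-interp(k), and those entries of Φ whose variables remain stable |
| c₁; c₂ | ⟦c₁⟧; ⟦c₂⟧ | c₁ takes C to C₂, and c₂ takes C₂ to C′ |
| if e then c₁ else c₂ fi | ⟦e⟧; Jz br r; ⟦c₁⟧; Jmp ex; br: ⟦c₂⟧; Nop′; ex: | c₁ takes C₁ to C₂, c₂ takes C₁ to C₃, and C′ ⊑ C₂, C₃ |
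| while e do c₁ od | hd: ⟦e⟧; Jz ex r; ⟦c₁⟧; Jmp hd; ex: | c₁ takes C₁ to C₂, with C ⊑ C₂ and C′ = C₁ |

A call may discard entries of Φ on entry and on return. The table describes what happens in between. In particular, flushing Φ on entry to a loop reduces C ⊑ C₂ to the requirement that the body restore S. We treat labels as addresses (see Appendix B.1).

Nop′ is a Nop that closes a conditional. It can be recognised from P alone, as the instruction just before the target of a forward Jmp.

A compilation is *successful* if the compiler does not fail and the input requirements of [1] hold. From those requirements we use only that the initial label is fresh, that every variable an expression reads is stable at that point, and that the sets S agree where Table 1 demands it.

Each instruction carries the record in force just before it. This is the running record inside ⟦e⟧, C₁ for Store and Jz, C₂ for either Jmp, C₃ for Nop′, and C otherwise.

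### 4.5 Proof of CVDNI-preserving compilation

#### 4.5.1 The refinement relation

Fix a successful compilation with text P. Give each call a context, starting from [ ] at the outermost call. If the call for c has context K, then:

- in c = c₁; c₂, the call for c₁ has context K[[ ]; c₂], and the call for c₂ has K;
- both branches of a conditional have context K;
- the body of a loop c has context K[[ ]; c].

Every instruction is emitted by exactly one call, counting ⟦e⟧ as part of its clause. The *mark* of its address p is (C_p, d_p). Here C_p is the record it carries, and d_p = K[c] for that call's command and context. The exceptions are Jmp ex and Nop′, for which d_p = K[stop]. The end address |P| is marked with the final record and stop.

**Definition 6 (Refinement relation).** R consists of all pairs

> ( ⟨d_p, mds, m⟩, ⟨((p, P), regs), mds, m⟩ ),

taken over all successful compilations and all p ≤ |P|, such that (regs, mds, m) satisfies C_p.

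#### 4.5.2 Expressions and block boundaries

**Lemma 7 (Expression code).** *Let e have stable variables and be compiled relative to A, with result r, taking Φ to Φ₁.*

1. *We have r ∉ A and Φ₁(r) = e, and Φ₁ agrees with Φ on A.*
2. *Each emitted instruction changes only a register. It takes any state that satisfies the record before it to one that satisfies the record after it.*

Say that address q *accepts* (C, d) if C_q ⊑ C and d_q = d. The *exit* of a block is the address just after it.

**Lemma 8 (Block boundaries).** *For every call, the first address of its block accepts (C, K[c]), and its exit accepts (C′, K[stop]).*

This lemma is purely syntactic. It is the only one in which the nesting of commands is followed.

#### 4.5.3 Pace and next address

Define next((p, P), τ) by Table 2, leaving P unchanged. It is undefined at p = |P|.

*Table 2. The function next.*

| Instruction at p | Source steps n | Next address |
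|---|---|---|
| MoveK, Load, Op, Nop′ | 0 | p + 1 |
| Jmp l | 0 | l |
| Nop, Store | 1 | p + 1 |
| LockAcq, LockRel | 1 | p if the first two commands of τ are equal, otherwise p + 1 |
| Jz l r | 2 if the head of τ's first command is a loop, otherwise 1 | l if the first guard value in τ is false, otherwise p + 1 |

**Lemma 9 (One step).** *With this function, R is control-determined.*

#### 4.5.4 Successful compilations preserve CVDNI

**Theorem 10 (Secure compilation).** *The relation R has the following properties.*

- **(a)** *Suppose c compiles successfully from C to P, and (regs, mds, m) satisfies C. Then R relates ⟨c, mds, m⟩ to ⟨((0, P), regs), mds, m⟩.*
- **(b)** *For every non-High-branching strong low-bisimulation B, secure-refinement B R I holds.*
- **(c)** *For every such B, the relation B̂ is a strong low-bisimulation. If B relates ⟨c, mds, m₁⟩ to ⟨c, mds, m₂⟩, then B̂ relates any two initial target configurations obtained from them as in (a).*

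Parts (a) and (b) are the theorem and corollary of [1, Section 5.5.4], with R in place of the auxiliary relation R_wr. As there, one relation serves all programs and all B.

Part (c) is the security conclusion that [1] draws by citing [2]. For example, let C have an empty Φ and an S that matches mds. If (c, mds) is com-secure with non-High-branching witnesses, then (((0, P), regs), mds) is com-secure for every regs.

## 5 Proof effort comparison

Since our proof is not mechanised, we compare the structure of the arguments rather than lines of proof script. The counts for [1] come from its Appendices A, C and D.

| | Sison and Murray [1] | This paper |
|---|---|---|
| Refinement relation | 15 rules, 9 of them inductive | one non-inductive clause |
| Inductions over the relation | 3 | 0 |
| Inductions over commands | 4 | 2, both syntactic (Lemma 8) |
| Inductions over expressions | 3 | 1 (Lemma 7) |
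| From simulation to security | side-condition lemma, decomposition theorem, and Theorem 5.1 of [2] | Theorem 5 |

Both proofs also need labels to be fresh.

The main saving comes from using whole-program addresses and placing the context in the mark. No step then has to be lifted from a fragment to the code around it, so the rules for sequencing, offsets, branches and loop bodies disappear. Invariance of the records and simulation also become the same case analysis.

The decomposition principle of [1] remains useful for refinements that branch on secrets. Those lie outside both Theorem 5 and the compiler theorem of [1].

## 6 Related work

The theorem and the compiler, including its per-instruction records, are due to Sison and Murray [1]. Their journal version [3] keeps the relation R_wr and the decomposition principle. It adds whole-system results, which we do not revisit. CVDNI, secure refinement and the construction of B̂ come from Murray et al. [2]. The compilation scheme and register records go back to Del Tedesco, Sands and Russo [4].

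Barthe, Grégoire and Laporte [5] use cube-shaped simulations to preserve constant-time policies. With Priya [6], they derive preservation from *leakage transformers*, which compute target leakage from source leakage. Our function *next* is an instance of that idea, applied one step at a time so that other threads may interfere between steps. Rosemann, Hack and Garg [7] give a more general simulation framework for preserving hyperproperties under optimisation.

The ingredients of our marks are also classical. They combine Floyd's assertions at program points [8] with a refinement mapping in the sense of Abadi and Lamport [9]. Tables of corresponding program points are used in translation validation [10], and source continuations in CompCert's simulation proofs [11]. Our contribution is to show that these ingredients suffice for the theorem of [1]. We know of no earlier proof of it that avoids the inductive relation.

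## 7 Conclusion

For the wr-compiler, a target address determines the remaining source command, and source control flow determines the next target address. Together with the records that the compiler already keeps, these two facts carry any non-High-branching CVDNI witness from source to target.

## References

1. R. Sison and T. Murray. Verifying that a compiler preserves concurrent value-dependent information-flow security. ITP 2019. Extended version, arXiv:1907.00713.
2. T. Murray, R. Sison, E. Pierzchalski and C. Rizkallah. Compositional verification and refinement of concurrent value-dependent noninterference. CSF 2016.
3. R. Sison and T. Murray. Verified secure compilation for mixed-sensitivity concurrent programs. *Journal of Functional Programming*, 2021. arXiv:2010.14032.
4. F. Del Tedesco, D. Sands and A. Russo. Fault-resilient non-interference. CSF 2016. See also arXiv:1410.4917.
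5. G. Barthe, B. Grégoire and V. Laporte. Secure compilation of side-channel countermeasures: the case of cryptographic "constant-time". CSF 2018.
6. G. Barthe, B. Grégoire, V. Laporte and S. Priya. Structured leakage and applications to cryptographic constant-time and cost. CCS 2021.
7. J. Rosemann, S. Hack and D. Garg. Non-interference preserving optimising compilation. *Proc. ACM Program. Lang.* 9 (OOPSLA2), 2025.
8. R. W. Floyd. Assigning meanings to programs. *Proc. Symposia in Applied Mathematics* 19, 1967.
9. M. Abadi and L. Lamport. The existence of refinement mappings. *Theoretical Computer Science* 82, 1991.
10. G. C. Necula. Translation validation for an optimizing compiler. PLDI 2000.
11. X. Leroy. A formally verified compiler back-end. *Journal of Automated Reasoning* 43, 2009.

## A Proof of the single-run principle

**Proof of Theorem 5.** Let (s₁, s₂) ∈ B be modes-equal. By Definition 1 and determinism, the runs from s₁ and s₂ have the same length, and corresponding configurations are modes-equal and related by B. Definition 2 then gives ctl(s₁) = ctl(s₂).

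The two sides of a square therefore supply the same arguments to *next*. Applying (R3) to each side gives:

> (∗) If (s₁, s₂, t₁, t₂) is a square and t₁ ⇝ t₁′, then t₂ ⇝ t₂′, s₁ ⇝ⁿ s₁′ and s₂ ⇝ⁿ s₂′, where (s₁′, s₂′, t₁′, t₂′) is a square. The number n is the one that (R3) assigns to (s₁, t₁).

By (R1), the target configurations of a square are modes-equal.

*Secure refinement.* Conditions 1 and 2 of Definition 3 follow from (R1) and (R2). Condition 3 holds because I only compares locations. For the cube, take n and s₁′ from (R3). Any s₂ and t₂ as in its hypothesis complete a square, and by determinism the given s₂′ is the one in (∗). So (∗) supplies t₂′.

*Bisimulation.* B̂ is symmetric because B and I are. Its pairs have low-equivalent memories by (R1), and (∗) matches their steps. Finally, apply a change of memories allowed by cg-consistency to both the source and the target pair of a square. The source pair stays in B, both R-pairs stay in R by (R2), and the locations do not move. The result is a square, so B̂ is cg-consistent. ∎

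## B Proofs for the wr-compiler

### B.1 Labels

Labels are drawn from an increasing counter that starts above the initial entry label, if there is one. A block's entry label goes on its first instruction, and a loop that receives one uses it as hd. An exit label is handed back to be placed on the next instruction emitted. If there is no such instruction, it denotes |P|. No label is drawn or placed twice, so every jump resolves to the position shown in Table 1.

### B.2 The lemmas and the main theorem

**Proof of Lemma 7.** We use induction on e. For a constant or variable, either nothing is emitted, or one register r ∉ A is set and its entry is replaced by a true one over stable variables. The other entries stay true, since expressions do not mention registers.

For e₁ ⊕ e₂, the hypothesis for e₁ gives r ∉ A and the entry r ↦ e₁. The hypothesis for e₂, with r reserved, keeps this entry and gives r′ ↦ e₂. So, from any state satisfying the record before it, Op puts the value of e₁ ⊕ e₂ in r. None of the three stages alters the entries for A. ∎

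**Proof of Lemma 8.** An address that accepts (C, d) also accepts d with any larger record. So discarding entries on entry or return does not affect the argument.

*First addresses.* We use induction on c. A sequence begins with the block for c₁, whose command in its context is K[c₁; c₂]. Every other block begins with an instruction of its own clause, marked (C, K[c]).

*Exits.* We use induction from the outermost call inwards. For that call, the claim is the mark of |P|. Suppose it holds for the call for c, and consider its immediate subcalls.

- In c₁; c₂, the block for c₂ has the same exit, context and output as the whole. The exit of c₁ is the first address of c₂. This accepts (C₂, K[c₂]), and K[c₂] = K[stop; c₂].
- The exits of the branches of a conditional are Jmp ex and Nop′. They are marked (C₂, K[stop]) and (C₃, K[stop]).
- The exit of a loop body is Jmp hd. It is marked (C₂, K[c]), and K[c] = K[stop; c]. ∎

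**Proof of Lemma 9.** (R1) holds by construction. For (R2), satisfaction of a record depends on memory only through stable variables. These are not writable, because S agrees with the mode state.

For (R3), let (s, t) ∈ R have address p. If p = |P|, then t has no step. Otherwise consider the call that emitted the instruction at p, with the notation of Table 1. We check that the two sides move as in Table 2 and keep equal modes and memory. We also check that the new address accepts the new source command together with some record that the new state satisfies. This puts the new pair in R.

- *MoveK, Load, Op.* By Lemma 7(2), only a register changes, and the new state satisfies the next record. The next instruction belongs to the same clause, so it is marked with that record and the same command K[c].

- *Nop, Store.* The source steps to K[stop]. The target moves to the exit, which accepts (C′, K[stop]) by Lemma 8. For Nop, nothing else changes. For Store v r, register r holds the value of e by Lemma 7(1), so both sides write the same value. Entries not mentioning v stay true, and r ↦ v becomes true. Thus C′ is satisfied.

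- *LockAcq, LockRel.* Both sides perform the same operation on the same modes and memory. If they spin, nothing changes. If they succeed, the source command becomes K[stop] ≠ K[c] and the target moves to the exit, which accepts (C′, K[stop]). The new S matches the new modes. Entries stay true because only the lock variable changes. Their variables stay stable because acquiring enlarges S, and releasing removes the entries that lose stability. Thus C′ is satisfied.

- *Jz.* By Lemma 7(1), r holds the value of e, so the jump is taken exactly when e is false. The state is unchanged and satisfies C₁. For a conditional, the source moves in one step to K[c₁] or K[c₂], and the target moves to the first address of that branch. For a loop, the source moves in two steps to K[c₁; c] or K[stop], and the target moves to the first address of the body or to the exit, respectively. In all four cases, Lemma 8 says that the new address accepts C₁ with the new command.

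- *Jmp ex, Nop′.* The source stays at K[stop]. The state is unchanged and satisfies C₂ or C₃, hence C′. The target moves to the exit, which accepts (C′, K[stop]).

- *Jmp hd.* The source stays at K[c]. The state is unchanged and satisfies C₂, hence C. The target moves to the first address of the loop, which accepts (C, K[c]). ∎

**Proof of Theorem 10.** By Lemma 8 for the outermost call, address 0 accepts (C, c). This gives (a). Lemma 9 and Theorem 5 give (b) and the first claim of (c). For the second claim, the two source and two initial target configurations form a square by (a). ∎

### B.3 Other semantic conventions

Suppose that removing a leading stop from stop; c counts as a separate source step. Then add one to n in Table 2 whenever the n steps leave such a stop to remove.

Suppose instead that an unsuccessful lock operation blocks in both languages. Then leave *next* undefined at a lock instruction when the trace has only one entry.

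Both conditions can be read from the control trace, so the proofs are otherwise unchanged.
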